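# Propagation of chaos beyond shocks for deterministic particles with a one-sided interaction neighborhood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative propagation of chaos is usually proved by comparison with a regular solution of the limit equation, so that for a conservation law it stops at the first shock. We remove this restriction for deterministic particles that react to the density in a cone or a half-ball ahead of them. The particles start from independent positions, and there is no noise or added viscosity. In every dimension and on every finite time interval, the marginals of their joint law converge in total variation to products of the Kruzhkov entropy solution. The Gibbs entropy per particle converges as well, including the part produced at shocks. Every $C^2$ flux and every bounded probability density on the torus is allowed. The interaction range may be $N^{-b}$ for any $0<b<1/(d+1)$, and for data of bounded variation all errors are algebraic in $N$. The main step shows that the entropy dissipation in the Liouville equation has a power-law tail in frequency. We also treat a crowd model with pairwise Coulomb repulsion on a half-ball.

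## Introduction

Scalar conservation laws describe traffic, crowds and sedimentation, and it is a classical problem to derive them from the motion of many particles. A strong form of the problem asks whether initially independent particles remain asymptotically independent, each with a law that solves the macroscopic equation. For Brownian particles and viscous equations, such propagation of chaos goes back to Calderoni and Pulvirenti [3], Oelschläger [21] and Sznitman [24]. The inviscid case is harder. Shocks form, and a deterministic, invertible particle flow has to select the irreversible entropy solution.

The relative entropy method [14, 26], the modulated energy method [23] and the recent multiscale method of Nguyen and Serfaty [20] all rely on regularity of the limit. The results that reach beyond shocks rely mainly on order. Rezakhanlou [22] treated attractive stochastic lattice gases, and Kosygina [16] proved convergence of the specific entropy for exclusion processes. For deterministic particles, Di Francesco and Rosini [11] proved that the follow-the-leader system converges to the entropy solution, and Di Francesco [10] has extended this to nonmonotone velocities. Both works use the ordering of particles on a line.

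A related literature lets the range of a nonlocal conservation law tend to zero. The limit can fail [5]. In one dimension it holds for suitable kernels that look ahead [4, 12, 15], while the inviscid problem in higher dimensions is described as largely open in [2]. Even when this limit is available, combining it with the usual mean-field estimate requires exponentially many particles in the inverse range, and gives only weak convergence.

In this work we prove propagation of chaos in total variation, beyond shocks and in any dimension, with polynomially many particles. To our knowledge, neither this form of chaos nor an algebraic rate in the number of particles was known after the first shock for deterministic particles in dimension $d\ge2$. The particle density has no maximum principle or variation bound that we can use. We instead compare the entropy balance of the joint law with that of a coarse-grained density, at every intermediate scale. This bounds the dissipation above each frequency by the dissipation near that frequency, which forces a power-law tail.

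Several ingredients have earlier sources. The entropy of the joint law of deterministic particles was used for a sampling algorithm in [1]. Our coarse-graining follows the commutator argument of [6], and the iteration over scales is a form of hole filling [25]. The final steps use Kuznetsov's doubling of variables [18] and the passage from entropy to strong chaos studied in [13].

Section 1 introduces the particle system and proves the spectral estimate, Theorem 1.7. Section 2 applies it to obtain the main results: convergence to the entropy solution (Theorem 2.2), propagation of chaos (Theorem 2.3) and algebraic rates (Corollary 2.4). Section 3 contains concluding remarks.

## 1. Particles with a one-sided interaction neighborhood

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, and let $u_0\le M$ be a probability density on $\mathbb T$. We denote by $u_t=u(t,\cdot)$ the entropy solution [17] of
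$$
\partial_tu+\operatorname{div}F(u)=0,\qquad F(u)=uV(u),\qquad u(0,\cdot)=u_0. \tag{1}
$$

Fix $\sigma\in[0,1)$ and Borel sets $S_1,\dots,S_m\subset\mathbb S^{d-1}$ of positive surface measure (counting measure if $d=1$). For a range $\varepsilon>0$, define
$$
K_a(z)=\mathbf 1_{S_a}\Big(\frac z{|z|}\Big)\mathbf 1_{|z|<1}\frac{z}{|z|^{d+\sigma}},\qquad
\mathcal K_af(x)=\int K_a(z)f(x+\varepsilon z)\,dz,\qquad b_a=\int K_a .
$$
We take the velocity law in the form
$$
V(s)=V_0-\sum_{a=1}^m g_a(s)b_a,\qquad g_a\in C^1(\mathbb R),\qquad L^{-1}\le g_a'\le L. \tag{2}
$$

Let $\eta$ be a smooth even probability density supported in the unit ball, and let $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$. Convolution kernels are periodized when they act on $\mathbb T$. If $\mu$ is the empirical probability measure of $x_1,\dots,x_N$, the particle system is
$$
\dot x_i=(\eta_\delta*w)(x_i),\qquad w=V_0-\sum_a\mathcal K_ag_a(\rho),\qquad \rho=\eta_\delta*\mu. \tag{3}
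$$
This is an ordinary differential equation with a $C^1$ vector field on $\mathbb T^N$. The initial positions are independent with density $u_0$, and $p_t$ denotes the joint density at time $t$.

We consider two cases.

* **(F)** The fractional case: $0<\sigma<1$, with arbitrary $S_a$ and $g_a$ as above.
* **(C)** The Coulomb case: $\sigma=0$, $d\ge2$, $m=1$, $S_1$ is a hemisphere and $g_1(s)=s$.

The errors are measured by
$$
\omega(h)=h+\sup_{|z|\le h}\|u_0(\cdot+z)-u_0\|_{L^1},\qquad
\vartheta=\frac1{N\varepsilon^{1-\sigma}\delta^{d+\sigma}},\qquad
\alpha=\vartheta^{\frac1{d+2}}+\omega(\varepsilon)^{\frac12},
$$
and by
$$
\tau=\alpha+\frac\delta\varepsilon\quad\text{in case (F)},\qquad
\tau=\alpha+\frac1{1+\log(\varepsilon/\delta)}\quad\text{in case (C)}.
$$
The function $\omega$ is subadditive and tends to zero at the origin. Thus $\tau\to0$ whenever
$$
\varepsilon\to0,\qquad \delta/\varepsilon\to0,\qquad N\varepsilon^{1-\sigma}\delta^{d+\sigma}\to\infty. \tag{4}
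$$

We assume throughout that $0<\delta\le\varepsilon\le1/4$ and $\tau\le1$. In particular $(N\delta^d)^{-1}\le\vartheta\le1$. Fix $T>0$. The positive constants $c,C,\gamma$ may depend on $d,\sigma,S_a,g_a,V_0,\eta,M,T$, but not on $N,\varepsilon,\delta$ or on the scale $\ell$ introduced below. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb T)$, and
$$
\Delta_zf=f(\cdot+z)-f,\qquad \|f\|_*^2=\mathbb E\int_0^T\|f\|^2dt .
$$

### 1.1. Consistency with a given flux

The form (2) does not restrict the conservation law.

**Lemma 1.1.** *Every $V\in C^1([0,M];\mathbb R^d)$ has the form (2) on $[0,M]$, with $2d$ hemispheres. If $V=v\,\vec n$ for a unit vector $\vec n$ and $v'<0$, one hemisphere suffices.*

*Proof.* The hemisphere $\{\theta\cdot\vec n>0\}$ gives $b=c_0\vec n$, with $c_0>0$ independent of $\vec n$. Extend $V$ to $\mathbb R$ with bounded derivative. To the hemispheres $\{\pm\theta_j>0\}$ assign $g_{j,\pm}(s)=C_0s\mp V_j(s)/(2c_0)$, with $C_0$ large, and take $V_0=0$. For the second claim take $g=-v/c_0$, extended affinely. ∎

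Up to an additive constant, every $C^2$ flux is therefore covered by case (F).

### 1.2. The divergence of the velocity

Since $K_a$ points along rays from the origin, the lateral boundary of its cone does not contribute to the divergence. Define a positive measure $\nu_a$ on the closed unit ball by
$$
\int\phi\,d\nu_a=\int_{S_a}\Big(\phi(\theta)+\sigma\int_0^1\phi(s\theta)s^{-1-\sigma}ds\Big)d\theta .
$$
For $\lambda\ge1$, direct integration gives
$$
\int_{|z|<1/\lambda}|z|^p\,d\nu_a\le C\lambda^{\sigma-p}\quad(p=1,2),\qquad
\int_{|z|\ge1/\lambda}|z|^p\,d\nu_a\le C\lambda^{\sigma-p}\quad(p=0,\sigma/2). \tag{5}
$$
For a measure $0\le\nu\le\nu_a$, put
$$
A_\nu f=-\frac1\varepsilon\int\Delta_{\varepsilon z}f\,\nu(dz),\qquad
\mathcal E_\nu(f)=\frac1\varepsilon\int\|\Delta_{\varepsilon z}f\|^2\nu(dz),\qquad A_a=A_{\nu_a}.
$$

**Lemma 1.2.** *Let $f\in C^1(\mathbb T)$. Then $-\operatorname{div}\mathcal K_af=A_af$. If $P$ is continuous and nondecreasing and $Q'=Pg_a'$, then*
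$$
P(f)\,A_\nu g_a(f)\ge A_\nu Q(f). \tag{6}
$$
*Moreover,*
$$
\frac1{2L}\mathcal E_\nu(f)\le\langle f,A_\nu g_a(f)\rangle\le\frac L2\mathcal E_\nu(f). \tag{7}
$$

*Proof.* In polar coordinates,
$$
\operatorname{div}\mathcal K_af(x)=\frac1\varepsilon\int_{S_a}\int_0^1\partial_s\big[f(x+\varepsilon s\theta)-f(x)\big]s^{-\sigma}ds\,d\theta .
$$
Integration by parts in $s$ proves the first claim. Next,
$$
P(s)\big(g_a(s)-g_a(s')\big)-\big(Q(s)-Q(s')\big)=\int_{s'}^s\big(P(s)-P(y)\big)g_a'(y)\,dy\ge0,
$$
which gives (6), a convexity inequality of the type in [7]. For $P(s)=s$, the last integral lies between $(s-s')^2/(2L)$ and $L(s-s')^2/2$. Since $A_\nu Q(f)$ has mean zero, (7) follows. ∎

### 1.3. Representation in Fourier space

For $\xi\in2\pi\mathbb Z^d\setminus\{0\}$, we write
$$
k=\varepsilon|\xi|,\qquad \kappa=\max(1,k),\qquad \Lambda(k)=\min(k^2,k^\sigma).
$$
All sums over frequencies omit $\xi=0$. In case (C) we use the observation of Lee and Du [19] that the imaginary part of a half-ball symbol is parallel to $\xi$ and independent of the orientation of the half-ball.

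**Lemma 1.3.** *In both cases,*
$$
\Big|\int K_a(z)e^{i\varepsilon\xi\cdot z}dz\Big|\le C\kappa^{\sigma-1},\qquad
\int\big(1-\cos(\varepsilon\xi\cdot z)\big)\,d\nu_a\ge c\Lambda(k). \tag{8}
$$
*In case (F), let $\lambda\ge1$. If $k\ge\lambda$, the second inequality remains true with the integral restricted to $|z|<1/\lambda$. For all $k$,*
$$
\int_{|z|\ge1/\lambda}|1-e^{i\varepsilon\xi\cdot z}|\,d\nu_a\le C\min(k,k^\sigma,\lambda^\sigma). \tag{9}
$$

*Proof.* Let $\mathbf e=\xi/|\xi|$. The first bound in (8) is trivial for $k\le1$.

In case (F), it follows for $k>1$ from $|\int_0^1e^{ist}s^{-\sigma}ds|\le C|t|^{\sigma-1}$ and the integrability of $|\theta\cdot\mathbf e|^{\sigma-1}$ on the sphere. The part of the second integral over $|z|<1/\kappa$ is at least
$$
ck^2\kappa^{\sigma-2}\int_{S_a}(\theta\cdot\mathbf e)^2d\theta\ge c\Lambda(k).
$$
This proves both lower bounds. Estimate (9) follows from (5) and $\int\min(k|z|,2)\,d\nu_a\le C\min(k,k^\sigma)$.

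In case (C), the second integral in (8) equals $\frac12\int_{\mathbb S^{d-1}}(1-\cos k\theta_1)\,d\theta$. This is continuous and positive for $k>0$, is of order $k^2$ near zero, and has a positive limit at infinity because $d\ge2$. The first integral equals
$$
\int_{S_1}\theta\,\frac{\sin(k\theta\cdot\mathbf e)}{k\theta\cdot\mathbf e}\,d\theta
+i\int_{S_1}\theta\,\frac{1-\cos(k\theta\cdot\mathbf e)}{k\theta\cdot\mathbf e}\,d\theta .
$$
The integrand of the imaginary part is even in $\theta$. That part is thus half of the integral over the whole sphere, and by symmetry it equals $\frac{\mathbf e}{2k}\int_{\mathbb S^{d-1}}(1-\cos k\theta_1)\,d\theta=O(1/k)$.

In the real part, the region $|\theta\cdot\mathbf e|\ge1/2$ contributes $O(1/k)$. Elsewhere write $\theta=t\mathbf e+\sqrt{1-t^2}\,\theta'$, with $\theta'\perp\mathbf e$. For fixed $\theta'$, the condition $\theta\in S_1$ restricts $t$ to an interval $I\subset(-\frac12,\frac12)$. The integral in $t$ is then $k^{-1}\int_I\phi(t)t^{-1}\sin(kt)\,dt$, with $\phi$ uniformly bounded in $C^1$. It is $O(1/k)$ by integration by parts and the boundedness of the sine integral. ∎

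### 1.4. The entropy of the joint law

For a probability density $f$ on $\mathbb T$, let $H(f)=\int f\log f\ge0$. Define
$$
H_N(t)=\frac1N\int_{\mathbb T^N}p_t\log p_t\ge0,\qquad
D=\langle\rho,\operatorname{div}w\rangle=\sum_a\langle\rho,A_ag_a(\rho)\rangle\ge0 .
$$
The distribution of the dissipation $D$ over frequencies is described by
$$
\mathsf d_\xi=\frac{\Lambda(k)}\varepsilon\,\mathbb E\int_0^T\Big(|\widehat\rho(\xi)|^2+\sum_a|\widehat{g_a(\rho)}(\xi)|^2\Big)dt .
$$

**Lemma 1.4.** *For $0\le t\le T$,*
$$
\Big|H_N(t)+\mathbb E\int_0^tD\,ds-H(u_0)\Big|\le C\vartheta. \tag{10}
$$
*In particular, $H_N(t)\le C$ and $\sum_\xi\mathsf d_\xi\le C$.*

*Proof.* The divergence with respect to $x_i$ of the $i$-th velocity in (3) is $(\eta_\delta*\operatorname{div}w)(x_i)+s_i$. The term $s_i$ comes from the dependence of $\rho$ on $x_i$:
$$
s_i=\frac1N\sum_a\iint\eta_\delta(x_i-y)\,g_a'(\rho(y+\varepsilon z))\,K_a(z)\cdot\nabla\eta_\delta(y+\varepsilon z-x_i)\,dz\,dy .
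$$
Only $|z|\le2\delta/\varepsilon$ contributes, so
$$
|s_i|\le CN^{-1}\delta^{-d-1}(\delta/\varepsilon)^{1-\sigma}=C\vartheta .
$$
The full divergence on $\mathbb T^N$ is therefore $N(D+O(\vartheta))$. By Liouville's formula, the derivative of $\log p_t$ along a trajectory is minus this divergence. Taking expectations gives (10).

By (7), both $\mathcal E_{\nu_1}(\rho)$ and $\mathcal E_{\nu_1}(g_a(\rho))\le L^2\mathcal E_{\nu_1}(\rho)$ are at most $CD$. Parseval's identity and (8) now bound $\sum\mathsf d_\xi$. ∎

### 1.5. Coarse-graining

Let $\varphi$ be the probability density on $\mathbb R^d$ proportional to $\exp(-\sqrt{1+|x|^2})$. For $\delta\le\ell\le\varepsilon$, set
$$
\lambda=\varepsilon/\ell,\qquad \bar f=\varphi_\ell*f,\qquad \psi=\varphi_\ell*\eta_\delta,\qquad r=\bar\rho=\psi*\mu>0,
$$
where $\varphi_\ell=\ell^{-d}\varphi(\cdot/\ell)$. The local oscillation $o_f\ge0$ is defined by
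$$
o_f(x)^2=\int\varphi_\ell(x-z)|f(z)-\bar f(x)|^2dz .
$$
Since $|\nabla\varphi_\ell|\le\varphi_\ell/\ell$, and $\widehat\varphi$ is real with $|\widehat\varphi|\le1$, we have
$$
|\nabla r|\le\frac{\min(r,o_\rho)}\ell,\qquad
\|o_f\|^2=\sum_\xi\big(1-\widehat\varphi(\ell\xi)^2\big)|\widehat f(\xi)|^2\le C\sum_\xi\min(1,k/\lambda)^2|\widehat f(\xi)|^2. \tag{11}
$$

By (3), the density $r$ satisfies
$$
\partial_tr+\operatorname{div}(r\bar w+R)=0,\qquad
R(x)=\iint\psi(x-y)\eta_\delta(y-z)\big(w(z)-\bar w(x)\big)dz\,\mu(dy). \tag{12}
$$
If $|y-z|\le\delta\le\ell$, then $\psi(x-y)\le e^2\varphi_\ell(x-z)$. Hence
$$
|R(x)|\le C\int\varphi_\ell(x-z)\rho(z)|w(z)-\bar w(x)|\,dz\le C(r+o_\rho)\,o_w . \tag{13}
$$
Combining (11) and (13) gives
$$
\frac{|\nabla r||R|}r\le\frac C\ell\,o_\rho\,o_w. \tag{14}
$$
The right side is quadratic, so no upper bound on the density will be needed. We write
$$
\Pi=\mathbb E\int_0^T\!\!\int_{\mathbb T}\frac{|\nabla r||R|}r,\qquad D_\ell=\langle r,\operatorname{div}\bar w\rangle .
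$$

**Lemma 1.5.** *For $\delta\le\ell\le\varepsilon$ and $0\le t\le T$,*
$$
\mathbb EH(r_t)\le H_N(t)+C\alpha, \tag{15}
$$
$$
H_N(t)-\mathbb EH(r_t)+\mathbb E\int_0^t(D-D_\ell)\,ds\le\Pi+C\alpha. \tag{16}
$$

*Proof.* Divide $\mathbb T$ into $J=h^{-d}$ equal cubes, with $\frac12\delta\vartheta^{1/(d+2)}\le h\le\delta\vartheta^{1/(d+2)}$. Then $\sqrt{J/N}\le C\alpha$. Let $\mu^h$ be the histogram density of $\mu$ on these cubes.

By the method of types [8, Section 11.1], the configurations with a given histogram $f$ have Lebesgue measure at most $e^{-NH(f)}$. The number of histograms is at most
$$
\binom{N+J}J=\sum_j\binom Nj\binom Jj\le\sum_j\frac{(NJ)^j}{j!^2}\le e^{2\sqrt{NJ}} .
$$
Apply the entropy inequality $\int Gp_t\le\int p_t\log p_t+\log\int e^G$ with $G=NH(\mu^h)$. It gives
$$
\mathbb EH(\mu_t^h)\le H_N(t)+C\alpha .
$$
Put $\tilde r=\psi*\mu^h$. Jensen's inequality gives $H(\tilde r)\le H(\mu^h)$. Since $|\nabla\psi|\le\psi/\ell$, we have $|\log(r/\tilde r)|\le\sqrt d\,h/\ell\le C\alpha$. Therefore
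$$
H(r)-H(\tilde r)=\int r\log\frac r{\tilde r}+\int(r-\tilde r)\log\tilde r\le C\alpha\big(1+H(\tilde r)\big).
$$
As $H_N\le C$, this proves (15).

Equation (12) gives $\frac d{dt}H(r)=-D_\ell+\int\nabla r\cdot R/r$, so
$$
\mathbb EH(r_t)+\mathbb E\int_0^tD_\ell\,ds\ge\mathbb EH(r_0)-\Pi .
$$
We have $\|\psi*u_0-u_0\|_{L^1}\le C\omega(\varepsilon)$, and $s\log s$ is $\frac12$-Hölder on $[0,M]$. By convexity,
$$
\mathbb EH(r_0)\ge H(\psi*u_0)\ge H(u_0)-C\alpha .
$$
Subtracting from (10) proves (16). ∎

### 1.6. Spectral estimates

In case (F), the quantity
$$
B(\lambda)=\sum_\xi\min\Big(\frac\kappa\lambda,\frac\lambda\kappa\Big)^\sigma\mathsf d_\xi\le C
$$
measures the dissipation near the frequency $1/\ell$.

**Lemma 1.6.** *In both cases, for $\delta\le\ell\le\varepsilon$ and $0<|z|\le1$,*
$$
\|o_\rho\|_*^2+\|\rho-r\|_*^2\le C\varepsilon\lambda^{-\sigma}B(\lambda),\qquad
\ell^{-2}\|o_w\|_*^2\le C\varepsilon^{-1}\lambda^\sigma B(\lambda), \tag{17}
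$$
$$
\|\Delta_{\varepsilon z}r\|_*\le C\varepsilon^{1/2}\min\big(|z|^{\sigma/2},\lambda^{1-\sigma/2}|z|\big). \tag{18}
$$
*In particular, $\Pi\le CB(\lambda)$ and $\|o_\rho\|_*^2+\|o_w\|_*^2\le C\varepsilon$.*

*Proof.* Let $\Theta=\min(k,k^\sigma,\lambda^\sigma)$. Checking the ranges $k\le1$, $1\le k\le\lambda$ and $k\ge\lambda$, we find
$$
\Theta^2=\lambda^\sigma\min\Big(\frac\kappa\lambda,\frac\lambda\kappa\Big)^\sigma\Lambda(k),\qquad
\lambda^\sigma\min(1,k/\lambda)\le\Theta,\qquad
\lambda\kappa^{\sigma-1}\min(1,k/\lambda)\le\Theta. \tag{19}
$$
Together with (8), (11) and $|1-\widehat\varphi(\ell\xi)|\le C\min(1,k/\lambda)$, these give (17). The first bound in (18) follows from $\min(1,k|z|)^2\le|z|^\sigma\Lambda(k)$. The second follows from $\|\Delta_{\varepsilon z}r\|_*\le\varepsilon|z|\|\nabla r\|_*\le\lambda|z|\|o_\rho\|_*$. The bound on $\Pi$ follows from (14). ∎

Coarse-graining does not commute with the nonlinearities $g_a$. We denote the defect by
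$$
j_a=\overline{g_a(\rho)}-g_a(r),\qquad\text{so that}\quad |j_a|\le Lo_\rho .
$$
The errors in all our entropy inequalities will be controlled by
$$
Y(x)=\frac{|\nabla r||R|}r(x)+\frac1\varepsilon\sum_a\int|j_a(x+\varepsilon z)|\,|\Delta_{\varepsilon z}r(x)|\,\nu_a(dz).
$$
The following is the key estimate.

**Theorem 1.7.** *In both cases there are $C>0$, $\gamma_0\in(0,1]$ and a deterministic scale $\ell\in[\delta,\varepsilon]$ such that*
$$
\mathbb E\int_0^T\!\!\int_{\mathbb T}Y+\sup_{t\le T}|H_N(t)-\mathbb EH(r_t)|\le C\tau^{\gamma_0}. \tag{20}
$$
*The constants $C$ and $\gamma_0$ do not depend on $N,\varepsilon,\delta$.*

*Proof in case (F).* We first fix any $\ell\in[\delta,\varepsilon]$ and bound $D-D_\ell$ from below. Split $\nu_a=\nu_a^<+\nu_a^>$, where $\nu_a^<$ is the restriction to $|z|<1/\lambda$, and split $A_a$ accordingly. With $f=\bar r$ we have $D_\ell=\langle f,\operatorname{div}w\rangle$, and hence
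$$
D-D_\ell=\sum_a\Big(\langle\rho,A_a^<g_a(\rho)\rangle-\langle f,A_a^<g_a(\rho)\rangle+\langle\rho-f,A_a^>g_a(\rho)\rangle\Big).
$$
By (11), both $\ell\|\nabla f\|$ and $\|\rho-f\|$ are at most $\|o_\rho\|$.

The first term is at least $\mathcal E_{\nu_a^<}(\rho)/(2L)$, by (7). For the second, (5) and (7) give
$$
\begin{aligned}
|\langle f,A_a^<g_a(\rho)\rangle|
&\le\langle f,A_a^<g_a(f)\rangle+\|(A_a^<)^*f\|\,\|g_a(\rho)-g_a(f)\|\\
&\le C\varepsilon\lambda^{\sigma-2}\|\nabla f\|^2+C\lambda^{\sigma-1}\|\nabla f\|\,\|\rho-f\|\\
&\le C\varepsilon^{-1}\lambda^\sigma\|o_\rho\|^2 .
\end{aligned}
$$
For the third, (9) and (19) give $\|A_a^>g_a(\rho)\|_*^2\le C\varepsilon^{-1}\lambda^\sigma B(\lambda)$. Using (17), we obtain for all $t\le T$
$$
\mathbb E\int_0^t(D-D_\ell)\,ds\ge\frac1{2L}\mathbb E\int_0^t\mathcal E_{\nu_1^<}(\rho)\,ds-CB(\lambda). \tag{21}
$$

Take $t=T$. By Lemma 1.3 and the Lipschitz bound on $g_a$, the first term on the right is at least $c\sum_{\kappa>\lambda}\mathsf d_\xi$. By Lemmas 1.5 and 1.6, the left side is at most $C(B(\lambda)+\alpha)$. Thus
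$$
\sum_{\kappa>\lambda}\mathsf d_\xi\le C\big(B(\lambda)+\alpha\big),\qquad 1\le\lambda\le\varepsilon/\delta. \tag{22}
$$

To iterate this inequality, introduce
$$
\Phi(\lambda)=\sum_\xi\frac{\kappa^\sigma}{\kappa^\sigma+\lambda^\sigma}\,\mathsf d_\xi .
$$
Comparing term by term gives
$$
\tfrac12B\le\Phi\le B+\sum_{\kappa>\lambda}\mathsf d_\xi,\qquad -\lambda\Phi'\ge\tfrac\sigma4B .
$$
So (22) implies $\Phi\le-C_1\lambda\Phi'+C_1\alpha$ for some $C_1\ge1$. This says that $\lambda^{1/C_1}(\Phi-C_1\alpha)$ is nonincreasing on $[1,\varepsilon/\delta]$. Since $\Phi(1)\le C$,
$$
B(\lambda)\le2\Phi(\lambda)\le C\big(\lambda^{-1/C_1}+\alpha\big). \tag{23}
$$

Now choose $\ell=\delta$, so that $B(\lambda)\le C\tau^{1/C_1}$. Estimates (15), (16) and (21) bound the second term of (20) by $C(B(\lambda)+\alpha)$. By (5) and (18),
$$
\int\|\Delta_{\varepsilon z}r\|_*\,\nu_a(dz)\le C\varepsilon^{1/2}\lambda^{\sigma/2}.
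$$
By (17), $\|j_a\|_*\le C\varepsilon^{1/2}\lambda^{-\sigma/2}B(\lambda)^{1/2}$. The first term of (20) is therefore at most $\Pi+CB(\lambda)^{1/2}$. This proves (20) with $\gamma_0=1/(2C_1)$. ∎

*Proof in case (C).* Here $j_1=0$. Also $D-D_\ell\ge0$, by Parseval's identity and the nonnegativity of the real part of the symbol of $A_1$. In view of Lemma 1.5, it suffices to find $\ell$ with $\Pi\le C\tau^{1/2}$.

Write $\rho=r+\operatorname{div}U$, where $\widehat U(\xi)=-i\xi|\xi|^{-2}(1-\widehat\varphi(\ell\xi))\widehat\rho(\xi)$. Since $\varphi$ is an even Schwartz function,
$$
\ell^2\|\nabla r\|_*^2+\ell^{-2}\|U\|_*^2\le C\varepsilon\widetilde B(\lambda),\qquad
\widetilde B(\lambda)=\sum_\xi\min\Big(\frac\kappa\lambda,\frac\lambda\kappa\Big)^2\mathsf d_\xi .
$$
Insert this decomposition into the first bound in (13). The function $z\mapsto\varphi_\ell(x-z)|w(z)-\bar w(x)|$ is Lipschitz, so we may integrate by parts to get
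$$
|R|\le C(r+\tilde o)\,o_w+C\Big(\ell^{-1}o_w+\big(\overline{|\nabla w|^2}\big)^{1/2}\Big)\big(\overline{|U|^2}\big)^{1/2}.
$$
Here $\tilde o(x)^2=\int\varphi_\ell(x-z)|r(z)-r(x)|^2dz$. We have $\|\tilde o\|\le C\ell\|\nabla r\|$ and $\|o_w\|\le C\ell\|\nabla w\|$, while (8) gives $\|\nabla w\|_*^2\le C/\varepsilon$. Since $|\nabla r|\le r/\ell$, it follows that
$$
\Pi\le C\big(\ell\|\nabla r\|_*+\ell^{-1}\|U\|_*\big)\|\nabla w\|_*\le C\widetilde B(\lambda)^{1/2}.
$$
Finally, $\sum_{j\ge0}\widetilde B(2^j)\le C\sum_\xi\mathsf d_\xi\le C$. Hence some $\lambda=2^j\le\varepsilon/\delta$ satisfies $\widetilde B(\lambda)\le C/(1+\log(\varepsilon/\delta))\le C\tau$. ∎

## 2. Applications of the spectral estimate

From now on, $\ell$ is the scale given by Theorem 1.7. We first identify the limit of the empirical measure and then return to the joint law.

### 2.1. Convergence to the entropy solution

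We recall the properties of $u$ that we need [17]. It has mass one and satisfies $0\le u\le M$. For every constant $s\ge0$,
$$
\partial_t(u-s)_++\operatorname{div}\big[\mathbf 1_{u>s}(F(u)-F(s))\big]\le0 \tag{24}
$$
in distributions. The $L^1$ contraction and the Lipschitz estimate in time for $BV$ data, applied to a mollification of $u_0$, give
$$
\|u(t+h',\cdot+z)-u(t,\cdot)\|_{L^1}\le C\omega(h),\qquad 0\le h'\le h,\quad |z|\le h. \tag{25}
$$

The coarse-grained density satisfies approximate entropy inequalities along every trajectory of (3).

**Lemma 2.1.** *Let $\beta$ be smooth and convex on $[0,\infty)$, with $s\beta''(s)\le\Gamma$. Let $P(s)=s\beta'(s)-\beta(s)$ and $Q_a'=Pg_a'$. Then*
$$
\partial_t\beta(r)+\operatorname{div}\Big[\beta(r)\bar w+\beta'(r)R-\sum_a\mathcal K_a\big(Q_a(r)+P(r)j_a\big)\Big]\le\Gamma Y. \tag{26}
$$

*Proof.* By (12) and Lemma 1.2,
$$
\partial_t\beta(r)+\operatorname{div}\big[\beta(r)\bar w+\beta'(r)R\big]=\beta''(r)\nabla r\cdot R-\sum_aP(r)A_a\big(g_a(r)+j_a\big).
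$$
Since $0\le P'\le\Gamma$, inequality (6) gives $P(r)A_ag_a(r)\ge A_aQ_a(r)$. Moreover,
$$
P(r)A_aj_a=A_a\big(P(r)j_a\big)+\frac1\varepsilon\int j_a(\cdot+\varepsilon z)\,\Delta_{\varepsilon z}P(r)\,\nu_a(dz).
$$
The claim follows from $A_a=-\operatorname{div}\mathcal K_a$, $\beta''(r)\le\Gamma/r$ and $|\Delta_{\varepsilon z}P(r)|\le\Gamma|\Delta_{\varepsilon z}r|$. ∎

Since $r$ and $u$ have the same mass, it is enough to estimate $(u-r)_+$. We may therefore use entropies that vanish at large densities.

**Theorem 2.2.** *Let $\gamma=\gamma_0/3$ and $\omega_*=\omega(\tau^\gamma)$. In both cases,*
$$
\mathbb E\sup_{t\le T}\Big(\|r_t-u_t\|_{L^1}+W_1(\mu_t,u_t)\Big)+\mathbb E\int_0^T\|\rho_t-u_t\|_{L^1}dt\le C\omega_*,
$$
*where $W_1$ is the Wasserstein distance on $\mathbb T$.*

*Proof.* Put $h=\tau^\gamma\le1$. Fix a smooth convex function $\Psi$ with $\Psi(s)=s_+$ for $|s|\ge1$. For $v\in[0,M]$, let
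$$
\beta_v(s)=h^2\Psi\big((v-s)/h^2\big).
$$
This function vanishes for $s\ge M+1$, and we normalize $Q_a$ to vanish there too. The functions $\beta_v$, $\beta_v'$, $P$ and $Q_a'$ are bounded on $[0,\infty)$, uniformly in $v$ and $h$. We may take $\Gamma=Ch^{-2}$.

Let $q_v=\beta_vV-\sum_ab_aQ_a$. By (2), $q_v'=\beta_v'F'$. Hence, for $s\ge0$,
$$
|\beta_v(s)-(v-s)_+|+\big|q_v(s)-\mathbf 1_{v>s}(F(v)-F(s))\big|\le Ch^2. \tag{27}
$$
We also have
$$
\bar w-V(r)=-\sum_a\int K_a(z)\big[\Delta_{\varepsilon z}g_a(r)+j_a(\cdot+\varepsilon z)\big]dz .
$$
With (13), this shows that the flux in (26) differs from $q_v(r)$ by at most
$$
Z=C(1+o_\rho)o_w+C\sum_a\int|K_a(z)|\big(|\Delta_{\varepsilon z}r|+o_\rho(\cdot+\varepsilon z)\big)dz .
$$
The function $Z$ is independent of $v$. By Lemma 1.6, $\mathbb E\int_0^T\!\int Z\le C\sqrt\varepsilon\le C\tau$.

Let $\zeta$ be a smooth probability density compactly supported in $(0,1)\times\{|y|<1\}$, and let $\zeta_h=h^{-d-1}\zeta(\cdot/h)$. Define
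$$
I(t)=\int_{\mathbb T}\iint\beta_{u(s,y)}(r(t,x))\,\zeta_h(s-t,y-x)\,dy\,ds\,dx .
$$
By (25), (27) and the equality of masses,
$$
\big|I(t)-\tfrac12\|r_t-u_t\|_{L^1}\big|\le C\omega(h).
$$
Applying (26) for each fixed $(s,y)$ gives
$$
I'(t)\le-\iiint\big(\beta_u(r)\,\partial_s\zeta_h+q_u(r)\cdot\nabla_y\zeta_h\big)+\frac Ch\int Z+\frac C{h^2}\int Y .
$$
In the triple integral, replace $\beta_u(r)$ and $q_u(r)$ by their counterparts in (27). This costs at most $Ch$. The resulting integral is nonnegative, by (24) with the constant $r(t,x)$. Theorem 1.7 now gives
$$
\mathbb E\sup_{t\le T}\big(I(t)-I(0)\big)\le C\big(h+h^{-1}\tau+h^{-2}\tau^{\gamma_0}\big)\le Ch .
$$

Independence of the initial positions gives
$$
\mathbb E\|r_0-\psi*u_0\|^2\le N^{-1}\|\psi\|^2\le C\vartheta . \tag{28}
$$
Thus $\mathbb E\|r_0-u_0\|_{L^1}\le C\tau$, which completes the estimate of $r-u$. The other two estimates follow from $W_1(\mu,r)\le C\ell$ and $\|\rho-r\|_*\le C\sqrt\varepsilon$. ∎

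### 2.2. Propagation of chaos

Convergence of the empirical measure does not exclude strong correlations at the scale of the particle spacing. The entropy estimate in Theorem 1.7 controls these as well. Let $p_t^{(n)}$ denote the joint density of $x_1(t),\dots,x_n(t)$.

**Theorem 2.3.** *In both cases, for $1\le n\le N$,*
$$
\sup_{t\le T}|H_N(t)-H(u_t)|\le C\omega_*^{1/2},\qquad
\sup_{t\le T}\big\|p_t^{(n)}-u_t^{\otimes n}\big\|_{L^1(\mathbb T^n)}\le Cn\,\omega_*^{1/4}.
$$
*In particular, for fixed $n$ both quantities tend to zero under (4).*

*Proof.* Let $\chi$ be smooth and nondecreasing, equal to zero on $[0,M]$ and to one on $[M+1,\infty)$. Define $\beta$ by $\beta''(s)=\chi(s)/s$ and $\beta=0$ on $[0,M]$. Since $M\ge1$, we have $0\le\beta(s)\le(s-M)_+^2$.

Integrate (26) over $\mathbb T$, with $\Gamma=1$. By (20), (28) and $\psi*u_0\le M$,
$$
0\le\mathbb E\int\beta(r_t)\le C(\vartheta+\tau^{\gamma_0})\le C\omega_* .
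$$
The function $\beta_0(s)=s\log s-\beta(s)$ is affine for $s\ge M+1$, so
$$
|\beta_0(s)-\beta_0(s')|\le C\big(|s-s'|^{1/2}+|s-s'|\big).
$$
Also $H(u_t)=\int\beta_0(u_t)$. Theorem 2.2 therefore gives $|\mathbb EH(r_t)-H(u_t)|\le C\omega_*^{1/2}$. Together with (20), this proves the first estimate.

For the second, put $f=p_t^{(1)}$ and $v=\psi*f$. By exchangeability $v=\mathbb Er_t$, so $\|v-u_t\|_{L^1}\le C\omega_*$. Jensen's inequality and the superadditivity of entropy give
$$
H(u_t)-C\omega_*^{1/2}\le\int\beta_0(v)\le H(v)\le H(f)\le H_N(t)\le H(u_t)+C\omega_*^{1/2}. \tag{29}
$$

Write $H(\cdot\,|\,\cdot)$ for relative entropy. Then
$$
H(f)-H(v)=\int\psi(z)\,H\big(f(\cdot-z)\,\big|\,v\big)\,dz .
$$
Since $\psi$ is even, Pinsker's inequality and (29) imply $\|f-\psi*v\|_{L^1}\le C\omega_*^{1/4}$. By (25), $\|\psi*v-u_t\|_{L^1}\le C\omega_*$. Hence $\|f-u_t\|_{L^1}\le C\omega_*^{1/4}$.

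Finally, superadditivity over $\lfloor N/n\rfloor$ disjoint groups of particles gives
$$
H\big(p_t^{(n)}\,\big|\,f^{\otimes n}\big)\le\frac{2n}NH\big(p_t\,\big|\,f^{\otimes N}\big)=2n\big(H_N(t)-H(f)\big)\le Cn\,\omega_*^{1/2}.
$$
We conclude by Pinsker's inequality and $\|f^{\otimes n}-u_t^{\otimes n}\|_{L^1}\le n\|f-u_t\|_{L^1}$. ∎

The first estimate identifies the microscopic counterpart of the entropy produced by shocks. If $X_t$ is the flow of (3) on $\mathbb T^N$, then under (4)
$$
\frac1N\mathbb E\log\det\nabla X_t=H(u_0)-H_N(t)\longrightarrow H(u_0)-H(u_t).
$$
The entropy dissipated by the solution of (1) is thus the limiting mean logarithmic expansion of phase volume per particle.

### 2.3. Algebraic rates and a crowd model

In case (F), all the parameters can be powers of $N$.

**Corollary 2.4.** *Let $d\ge1$, $V\in C^1([0,M];\mathbb R^d)$ and $0<\sigma<1$, and choose (2) as in Lemma 1.1. Suppose that $u_0$ has bounded variation. Let $\varepsilon=N^{-b}$ and $\delta=N^{-b'}$, where*
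$$
0<b<b',\qquad (1-\sigma)b+(d+\sigma)b'<1 .
$$
*Such a $b'$ exists for every $0<b<1/(d+1)$. Then there are $C,\gamma'>0$ such that, for all large $N$ and $1\le n\le N$,*
$$
\mathbb E\sup_{t\le T}W_1(\mu_t,u_t)+\sup_{t\le T}|H_N(t)-H(u_t)|+\frac1n\sup_{t\le T}\big\|p_t^{(n)}-u_t^{\otimes n}\big\|_{L^1}\le CN^{-\gamma'} .
$$

*Proof.* Here $\omega(h)\le Ch$, and $\varepsilon$, $\delta/\varepsilon$ and $\vartheta$ are negative powers of $N$. Apply Theorems 2.2 and 2.3. ∎

In case (C), the system has pair interactions. For $d=2$ and $S_1=\{\theta\cdot\vec n>0\}$, it reads
$$
\dot x_i=V_0-\frac1N\sum_{j=1}^N(\eta_\delta*\eta_\delta*K^\varepsilon)(x_j-x_i),\qquad
K^\varepsilon(z)=\frac1\varepsilon\,\mathbf 1_{z\cdot\vec n>0,\ |z|<\varepsilon}\,\frac z{|z|^2}. \tag{30}
$$
When $V_0$ points along $\vec n$, this is the repulsive pedestrian model of Cristiani, Piccoli and Tosin [9], with a half-disc as visual field and with the kernel smoothed at the scale $\delta$.

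**Corollary 2.5.** *Let $u_0$ be any bounded probability density on the two-dimensional torus. Suppose that $\varepsilon\to0$, $\delta/\varepsilon\to0$ and $N\varepsilon\delta^2\to\infty$. Then for each $n$, the marginal $p_t^{(n)}$ of (30) converges to $u_t^{\otimes n}$ in $L^1$, uniformly on $[0,T]$, where $u$ is the entropy solution of the Lighthill–Whitham–Richards equation*
$$
\partial_tu+\operatorname{div}\big(u(V_0-2u\,\vec n)\big)=0 .
$$

*Proof.* We have $b_1=\int_{S_1}\theta\,d\theta=2\vec n$, and the hypotheses are (4). Apply Theorem 2.3. ∎

## 3. Conclusion

We have proved propagation of chaos in total variation, and convergence of the Gibbs entropy, for deterministic particles whose limit is an inviscid conservation law. The results hold through shocks in every dimension, with algebraic scaling of the interaction range. The one-sided kernel makes the divergence of the velocity a monotone jump operator. The entropy of the joint law then shows that almost none of the resulting dissipation takes place at the smallest scales.

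The exponent in Corollary 2.4 comes from hole filling, and we do not claim that it is sharp. In the Coulomb case our rate is only logarithmic in $\varepsilon/\delta$. We do not know whether the restriction $b<1/(d+1)$ can be relaxed to $b<1/d$, or whether the smoothing at the scale $\delta$ can be removed. Domains with walls and velocity laws that depend on position are also not treated here.
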